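\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\gC}{\mathfrak g^{\mathbb C}}
\newcommand{\kC}{\mathfrak k^{\mathbb C}}

\title[The Casimir operator and homogeneous bundles]
{The Casimir operator and homogeneous holomorphic vector bundles
over bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kor\'anyi and Misra gave an explicit differential operator which
identifies, equivariantly, the sections of a homogeneous Hermitian
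holomorphic vector bundle over a bounded symmetric domain with those
of the sum of its composition factors. We give a short proof of their
theorem: the operator is the finite geometric series that solves an
eigenvalue equation for the Casimir operator. The original formula
omits certain terms which need not vanish. We obtain the complete
formula for all such bundles, and the original one in every case in
which it is true.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An irreducible bounded symmetric domain $\mathcal D$ is a homogeneous
space of a simply connected simple Lie group $\tilde G$, whose
complexified Lie algebra has a grading
$\gC=\mathfrak p^++\kC+\mathfrak p^-$. A finite dimensional
representation $(\varrho,V)$ of $\kC+\mathfrak p^-$ induces a
homogeneous holomorphic vector bundle $E^\varrho$ over $\mathcal D$.
If the action of $\mathfrak p^-$ is replaced by zero, one gets a
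second bundle $E^0$. When $E^\varrho$ has an invariant Hermitian
metric, $E^0$ is the sum of its composition factors.

The main theorem of Kor\'anyi and Misra \cite[Theorem 2.5]{KM}
exhibits, for regular values of a parameter $\lambda$, a differential
operator $\Gamma$ intertwining the actions of $\tilde G$ on the
sections of $E^0$ and $E^\varrho$. The disc had been treated in
\cite{KM0}, and a family of bundles over general domains in \cite{MU}.
The proof in \cite{KM} starts from formulas for the derivatives of the
multiplier. Three further lemmas and an induction on the order of
differentiation verify the intertwining identity for the so-called
filiform representations, and the general case is then assembled from
these.

Here we derive $\Gamma$ for all $\varrho$ at once. In Section 1 we
show that the Casimir operator of $E^\varrho$ is $C-N$, where $C$ is a
constant diagonal matrix and $N$ is a nilpotent operator of first
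order. In Section 2 we solve $(C-N)F=\kappa F$ for $F$ with a given
leading component $f$. The solution is
\[
\Gamma f=\sum_{k\ge0}\big((C-\kappa)^{-1}N\big)^kf,
\]
and it depends equivariantly on $f$ because it is unique. This is
Theorem \ref{main}. Two commutator identities (Lemma \ref{constants})
identify its coefficients with those of \cite{KM}.

The statement in \cite{KM} needs a correction. The operator is written
there as a sum over filiform sequences only, on the ground that all
other sequences contribute zero. This is condition \eqref{F} below.
Under \eqref{F} our theorem gives theirs, with the same hypothesis and
the same constants (Corollary \ref{KMthm}). Section 3, which is not
needed for the proof, shows that nothing more can be asked: the formula
of \cite{KM} holds only if \eqref{F} does, and \eqref{F} fails for the
adjoint representation on every domain except the disc.

The use of the Casimir operator for such purposes is not new. Lifting
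eigenvectors and deducing equivariance from uniqueness is the method of
Duval, Lecomte and Ovsienko \cite{DLO} in equivariant quantization.
Boniver and Mathonet \cite{BM} extended it to other $3$-graded Lie
algebras, and our subspace $M$ plays the part of their tree-like
subspace. \v Cap and Sou\v cek \cite[Section 3]{CS} computed the
Casimir operator on the natural bundles of any parabolic geometry;
Lemma \ref{casimir} is a flat case of their formula. They obtained
splitting operators as polynomials in it, when one eigenvalue differs
from all those further along the filtration. Expressing first order
constants as differences of Casimir eigenvalues goes back to Fegan
\cite{Fe}. What we add is the derivation of the explicit formula by
this method, the triple commutator argument in Lemma \ref{constants},
and the correction. Our proofs use no result of these papers or of
\cite{KM}.

\section{Homogeneous vector bundles and the Casimir operator}

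We follow the notation of \cite{KM}; for the structure theory see
\cite{S}. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan
decomposition of the Lie algebra of $\tilde G$, and let $B$ be the
Killing form of $\gC$. We have
$\mathfrak k=\mathbb R\hat z+\mathfrak k_{\rm ss}$, where
$\ad\hat z$ equals $i,0,-i$ on $\mathfrak p^+,\kC,\mathfrak p^-$. The
subalgebras $\mathfrak p^\pm$ are abelian, of dimension $n$. We put
$\mathfrak q=\kC+\mathfrak p^-$. In the Harish-Chandra realization
$\mathcal D$ is a neighbourhood of $0$ in $\mathfrak p^+$, and the
action of $g\in\tilde G$ is determined by the factorization
\begin{equation}\label{fact}
g\exp z=\exp(g\cdot z)\,\tilde k(g,z)\exp Y(g,z),
\qquad Y(g,z)\in\mathfrak p^-.
\end{equation}
The equation is read in $G^{\mathbb C}$, and the middle factor is
lifted continuously to the universal cover of $K^{\mathbb C}$, with
$\tilde k(e,z)=e$.

Let $(\varrho,V)$ be a finite dimensional representation of
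$\mathfrak q$, with restrictions $\varrho^0$ to $\kC$ and $\varrho^-$
to $\mathfrak p^-$. In the canonical trivialization, both $E^0$ and
$E^\varrho$ have $\Hol(\mathcal D,V)$ as their space of sections, and
$\tilde G$ acts by
\begin{equation}\label{action}
\begin{aligned}
(U^0_gf)(z)&=\varrho^0\big(\tilde k(g^{-1},z)\big)^{-1}f(g^{-1}\cdot z),\\
(U^\varrho_gf)(z)&=\exp\big(-\varrho^-(Y(g^{-1},z))\big)\,(U^0_gf)(z).
\end{aligned}
\end{equation}
Our only assumption on $\varrho$ is that, under $\kC$,
\[
V=\bigoplus_{j=0}^mV_j,\qquad
V_j=\bigoplus_{\alpha\in A_j}V_j^\alpha,\qquad
V_j^\alpha=\mathbb C^{d_{j\alpha}}\otimes W^\alpha,
\]
where $\hat z$ acts on $V_j$ by $i(\lambda-j)$ and $A_j$ is a set of
inequivalent irreducible representations $(\alpha,W^\alpha)$ of
$\mathfrak k_{\rm ss}$. Since $[\hat z,Y]=-iY$, each $\varrho^-(Y)$
maps $V_{j-1}$ into $V_j$. For the same reason the assumption holds,
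with $\lambda$ real, whenever $\varrho$ is indecomposable and
Hermitian (that is, $\varrho(\mathfrak k)$ is skew-Hermitian for some
inner product). This is the setting of \cite{KM}.

Choose a basis $\{X_s\}$ of $\mathfrak p^+$, the $B$-dual basis
$\{Y_s\}$ of $\mathfrak p^-$, and a $B$-orthonormal basis $\{Z_a\}$ of
$\kC$. One half of the Casimir element of $\gC$ is
\begin{equation}\label{Omega}
\Omega=\omega+\sum_sY_sX_s,\qquad\text{where}\quad
\omega=\tfrac12\sum_aZ_a^2+\tfrac12\sum_s[X_s,Y_s].
\end{equation}
The element $\omega$ lies in the centre of the enveloping algebra of
$\kC$. So it acts on $V_j^\alpha$ by a scalar $\kappa_j^\alpha$, which
depends only on $\alpha$ and $\lambda-j$. Writing $D_X$ for the
derivative in the direction $X\in\mathfrak p^+$, we define two
operators on $\Hol(\mathcal D,V)$:
\[
C=\varrho^0(\omega),\qquad N=\sum_s\varrho^-(Y_s)D_{X_s}.
\]

\begin{lem}\label{casimir}
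$\Omega$ acts on the sections of $E^\varrho$ as $C-N$. Hence $C-N$
commutes with every $U^\varrho_g$.
\end{lem}

\begin{proof}
Let $u^\varrho$ be the derivative of $U^\varrho$, extended to $\gC$
and its enveloping algebra. For $A\in\gC$ write $e^{-\ad z}A=A'+A''$
with $A'\in\mathfrak p^+$ and $A''\in\mathfrak q$. To first order in
$t$, $\exp(-tA)\exp z$ equals $\exp(z-tA')\exp(-tA'')$. So
\eqref{fact} and \eqref{action} give
\[
(u^\varrho_Af)(z)=\varrho(A'')f(z)-(D_{A'}f)(z),
\]
first for $A\in\mathfrak g$ and then, by linearity, for $A\in\gC$. In
particular,
\begin{equation}\label{inf}
u^\varrho_X=-D_X\quad(X\in\mathfrak p^+),\qquad
(u^\varrho_Af)(0)=\varrho(A)f(0)\quad(A\in\mathfrak q).
\end{equation}
By \eqref{Omega} and \eqref{inf}, the operator
$T=u^\varrho_\Omega-(C-N)$ satisfies $(Tf)(0)=0$ for all $f$. It
commutes with every $D_X$, because $\Omega$ is central and $C-N$ has
constant coefficients. Thus all derivatives of $Tf$ vanish at $0$, and
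$T=0$. The second statement holds because $\Ad(g)\Omega=\Omega$.
\end{proof}

\section{The main results about the intertwining operator}

To state the theorem we write $N$ in blocks. For irreducible $\alpha$,
the $\mathfrak k_{\rm ss}$-module $\mathfrak p^-\otimes W^\alpha$ is
multiplicity free \cite[Corollary 4.4]{Jak}. For each of its
constituents $\beta$, fix an equivariant partial isometry
$P_{\alpha\beta}$ of $\mathfrak p^-\otimes W^\alpha$ onto $W^\beta$,
and put $\tilde\varrho_{\alpha\beta}(Y)w=P_{\alpha\beta}(Y\otimes w)$.
By Schur's Lemma, the block of $\varrho^-(Y)$ from $V_{j-1}^\alpha$ to
$V_j^\beta$ is $y_j^{\alpha\beta}\otimes\tilde\varrho_{\alpha\beta}(Y)$
for some matrix $y_j^{\alpha\beta}$; it is zero if $\beta$ is not a
constituent. For a linear map $L$ on $\mathfrak p^+$ put
$\iota L=\sum_sY_s\otimes L(X_s)$. The corresponding block of $N$ is
then
\begin{equation}\label{block}
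y_j^{\alpha\beta}\otimes P_{\alpha\beta}\,\iota D.
\end{equation}

Consider sequences $\ba=(\alpha_j,\dots,\alpha_\ell)$ with $j<\ell$
and $\alpha_k\in A_k$, in which each $\alpha_k$ $(k>j)$ is a
constituent of $\mathfrak p^-\otimes W^{\alpha_{k-1}}$. Given such a
sequence, we abbreviate $\kappa_k=\kappa_k^{\alpha_k}$, and we write
$y_k,P_k,\tilde\varrho_k$ for the maps attached to the step from
$\alpha_{k-1}$ to $\alpha_k$. Set
\[
y^\ba=y_\ell\cdots y_{j+1},\qquad
D^\ba=(P_\ell\iota D)\cdots(P_{j+1}\iota D),\qquad
c^\ba=\prod_{k=j+1}^{\ell}\frac1{\kappa_k-\kappa_j}.
\]
We say that $\ba$ \emph{occurs} in $\varrho$ if $y^\ba\ne0$, and that
$\lambda$ is \emph{regular} for $\ba$ if no denominator in $c^\ba$ is
zero.

The sequence is \emph{filiform} if
$\tilde\varrho_{k+1}(Y')\tilde\varrho_k(Y)$ is symmetric in $Y$ and
$Y'$ for $j<k<\ell$. In that case
$W^{\alpha_j}\oplus\dots\oplus W^{\alpha_\ell}$ carries a
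representation $\sigma$ of $\mathfrak q$, in which $\mathfrak p^-$
acts by the $\tilde\varrho_k$ and $\hat z$ acts on $W^{\alpha_k}$ by
$i(\lambda-k)$. For such sequences, \cite{KM} defines numbers
$c_k(\lambda)$ by equation \eqref{ck} below. The coefficients of the
intertwining operator are defined there as the right side of
\eqref{cKM}, and regularity means that this expression makes sense.
The following lemma shows that these definitions agree with ours.

\begin{lem}\label{constants}
Let $\ba$ be filiform and put $c_k=\kappa_k-\kappa_{k-1}$. Then, on
$W^{\alpha_{k-1}}$,
\begin{equation}\label{ck}
P_k\,\iota\,\sigma([Y,\cdot\,])=c_k\,\tilde\varrho_k(Y)
\qquad(Y\in\mathfrak p^-).
\end{equation}
The $c_k$ form an arithmetic progression, and
\begin{equation}\label{cKM}
c^\ba=\frac{2^{\ell-j}}{(\ell-j)!}
\prod_{k=1}^{\ell-j}(c_{j+1}+c_{j+k})^{-1},
\end{equation}
the two sides being defined for the same values of $\lambda$.
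\end{lem}

\begin{proof}
For $Y,Y',Y''\in\mathfrak p^-$ we have, in the enveloping algebra of
$\mathfrak q$,
\[
[\omega,Y]=\sum_sY_s\,[Y,X_s],\qquad [[[\omega,Y],Y'],Y'']=0.
\]
The first identity is $[\Omega,Y]=0$. The second follows from the
Leibniz rule, since $\omega$ has degree two in $\kC$ and
$[[\kC,\mathfrak p^-],\mathfrak p^-]=0$.

Apply $\sigma$ and restrict to $W^{\alpha_{k-1}}$. There $[\omega,Y]$
acts as $c_k\sigma(Y)$, so the first identity is \eqref{ck}. As the
operators $\sigma(Y)$ commute, $[[\omega,Y],Y']$ acts as
$(c_{k+1}-c_k)\sigma(Y)\sigma(Y')$, and the second identity becomes
\[
(c_{k+2}-2c_{k+1}+c_k)\,\sigma(Y)\sigma(Y')\sigma(Y'')=0
\qquad(j<k\le\ell-2).
\]
The maps $P_k$ are onto, so the ranges of these triple products span
$W^{\alpha_{k+2}}$. Hence the $c_k$ are in arithmetic progression.
Summing gives $\kappa_{j+k}-\kappa_j=\frac k2(c_{j+1}+c_{j+k})$, which
proves \eqref{cKM}.
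\end{proof}

\begin{thm}\label{main}
Assume that $\lambda$ is regular for all sequences that occur in
$\varrho$. Define $\Gamma$ on $\Hol(\mathcal D,V)$ by
\begin{equation}\label{Gamma}
\Gamma f=f+\sum_\ba c^\ba\,(y^\ba\otimes D^\ba)f,
\qquad f\in\Hol(\mathcal D,V_j^\alpha),
\end{equation}
where $\ba=(\alpha_j,\dots,\alpha_\ell)$ runs over the occurring
sequences with $\alpha_j=\alpha$. Then $\Gamma$ is invertible, and
$U_g^\varrho\,\Gamma=\Gamma\,U_g^0$ for all $g\in\tilde G$.
\end{thm}

\begin{proof}
Fix $j$ and $\alpha$, and put $\kappa=\kappa_j^\alpha$. The subspace
\[
M=\sum_{k\ge1}\varrho^-(\mathfrak p^-)^k\,V_j^\alpha
\]
is $\varrho$-invariant, hence $C$-invariant. It lies in the sum of
those $V_\ell^\beta$ at which the sequences in \eqref{Gamma} end, and
for these $\kappa_\ell^\beta\neq\kappa$ by regularity. So $C-\kappa$
has an inverse $R$ on $M$.

Given $f\in\Hol(\mathcal D,V_j^\alpha)$, consider the problem
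\begin{equation}\label{problem}
(C-N)F=\kappa F,\qquad F-f\in\Hol(\mathcal D,M).
\end{equation}
Here $NF$ has values in $M$ and $(C-\kappa)f=0$, so the equation says
that $F-f=RNF$. The operator $RN$ on
$\Hol(\mathcal D,V_j^\alpha\oplus M)$ is nilpotent, since it raises
the degree in the grading $V=\bigoplus V_k$. Therefore \eqref{problem}
has exactly one solution,
\[
F=\sum_{k\ge0}(RN)^kf.
\]
The blocks of $N$ are given by \eqref{block}, and $R$ divides the
$V_\ell^\beta$-component by $\kappa_\ell^\beta-\kappa$. Multiplying
out, we find $F=\Gamma f$.

By Lemma \ref{casimir}, $U_g^\varrho F$ satisfies the same eigenvalue
equation as $F$. By \eqref{action}, $U_g^\varrho F-U_g^0f$ has values
in $M$, because $\varrho^0$ preserves $V_j^\alpha$ and $M$, while
$\varrho^-(\mathfrak p^-)$ maps both into $M$. Thus $U_g^\varrho F$
solves \eqref{problem} with $U_g^0f$ in place of $f$. By uniqueness,
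$U_g^\varrho\Gamma f=\Gamma U_g^0f$. Finally, $\Gamma-I$ raises the
degree, so $\Gamma$ is invertible.
\end{proof}

Let $\Gamma^{\rm fil}$ be the operator obtained from \eqref{Gamma} by
keeping only the filiform sequences, with the right side of
\eqref{cKM} as coefficient. This is the operator of
\cite[Theorem 2.5]{KM}. In the discussion before that theorem it is
asserted, and in its proof it is used, that
\begin{equation}\label{F}
y_{k+1}^{\beta\gamma}\,y_k^{\alpha\beta}=0
\quad\text{whenever $(\alpha,\beta,\gamma)$ is not filiform.}
\tag{F}
\end{equation}

\begin{cor}[{\cite[Theorems 2.4 and 2.5]{KM}}]\label{KMthm}
Let $\varrho$ satisfy \eqref{F}, and let the right side of \eqref{cKM}
be defined for all filiform sequences that occur in $\varrho$. Then
$U_g^\varrho\,\Gamma^{\rm fil}=\Gamma^{\rm fil}\,U_g^0$ for all
$g\in\tilde G$.
\end{cor}

\begin{proof}
By \eqref{F}, every occurring sequence is filiform. By Lemma
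\ref{constants}, Theorem \ref{main} applies and
$\Gamma=\Gamma^{\rm fil}$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The commutativity of $\varrho^-(\mathfrak p^-)$ says that the
sums
\begin{equation}\label{sum}
\sum_\beta y_{k+1}^{\beta\gamma}y_k^{\alpha\beta}\otimes
\tilde\varrho_{\beta\gamma}(Y')\tilde\varrho_{\alpha\beta}(Y)
\end{equation}
are symmetric in $Y$ and $Y'$. Condition \eqref{F} says that each term
is. So \eqref{F} is automatic when every $A_k$ has one element, which
covers the filiform representations of \cite[Theorem 2.4]{KM}, with or
without multiplicities.

\item The element $\sum_s[X_s,Y_s]$ is central in $\kC$, and its
$B$-product with $\hat z$ is $in$. As $B(\hat z,\hat z)=-2n$, it
equals $-\frac i2\hat z$. Hence
\begin{equation}\label{kappa}
\kappa_j^\alpha=a_\alpha+\frac{(\lambda-j)(\lambda-j+n)}{4n},
\end{equation}
where $2a_\alpha$ is the Casimir eigenvalue of $\alpha$ relative to
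the restriction of $B$ to $\mathfrak k_{\rm ss}$. So
$\kappa_k-\kappa_j$ is an affine function of $\lambda$ with slope
$-(k-j)/2n$, and Theorem \ref{main} excludes only finitely many
$\lambda$.

\item If the constants $c_k$ of all two-term sequences are positive,
then $\lambda$ is regular for every sequence, filiform or not, since
$\kappa_k-\kappa_j=c_{j+1}+\dots+c_k$. This is the situation in which
the intertwining operator is applied in \cite[Sections 3 and 4]{KM}.
\end{enumerate}
\end{rem}

\section{Sequences that are not filiform}

We now show that Corollary \ref{KMthm} contains every case in which
the statement of \cite{KM} is true.

\begin{prop}\label{necessary}
Let $\lambda$ be regular for all filiform sequences that occur in
$\varrho$. If $\Gamma^{\rm fil}$ intertwines $U^0$ and $U^\varrho$,
then \eqref{F} holds.
\end{prop}

\begin{proof}
Let $T$ be an intertwining differential operator which fixes the
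constant functions. Then $Tu_A^0=u_A^\varrho T$ for $A\in\gC$, and
\eqref{inf} gives
\begin{equation}\label{test}
(Tu^0_{Y'}u^0_Yv)(0)=\varrho^-(Y')\varrho^-(Y)v
\qquad(v\in V,\ Y,Y'\in\mathfrak p^-).
\end{equation}
Take $v=x\otimes w\in V_{k-1}^\alpha$. Then
$u^0_{Y'}u^0_Yv=x\otimes\varphi$, where $\varphi=u^0_{Y'}u^0_Yw$ has
values in $W^\alpha$. Suppose $\ba=(\alpha,\beta,\gamma)$ is filiform
and occurs. Its two-term parts occur too, so Theorem \ref{main}
applies to the representation $\sigma$ on
$W^\alpha\oplus W^\beta\oplus W^\gamma$. For this representation
\eqref{test} yields
\[
c^\ba(D^\ba\varphi)(0)
=\tilde\varrho_{\beta\gamma}(Y')\tilde\varrho_{\alpha\beta}(Y)w.
\]
Now return to $\varrho$, put $T=\Gamma^{\rm fil}$ in \eqref{test}, and
take components in $V_{k+1}^\gamma$. On the right we get the sum
\eqref{sum} applied to $v$. On the left, by the last equation, we get
its filiform terms. Hence
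\[
\sum_{\beta:\ (\alpha,\beta,\gamma)\text{ not filiform}}
y_{k+1}^{\beta\gamma}y_k^{\alpha\beta}x\otimes
\tilde\varrho_{\beta\gamma}(Y')P_{\alpha\beta}\,t=0
\]
for $t=Y\otimes w$, and so for all $t\in\mathfrak p^-\otimes W^\alpha$.
If $t$ lies in the constituent of type $\beta$, only one term remains,
and $P_{\alpha\beta}t$ is an arbitrary vector of $W^\beta$. Since
$\tilde\varrho_{\beta\gamma}\neq0$, \eqref{F} follows.
\end{proof}

\begin{ex}\label{adjoint}
Let $n\ge2$ and $\lambda\in\mathbb R$. Let $\varrho$ be the adjoint
action of $\mathfrak q$ on $V=\gC$, tensored with the character
$\hat z\mapsto i(\lambda-1)$. Then $V_0=\mathfrak p^+$, $V_1=\kC$ and
$V_2=\mathfrak p^-$. This representation is Hermitian, and it is
indecomposable because the irreducible $V_0$ generates it.

For $X\in\mathfrak p^+$, the component of $[Y,X]$ in $\mathbb C\hat z$
is $\frac i{2n}B(Y,X)\hat z$. So the term of \eqref{sum} belonging to
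the sequence $(\mathfrak p^+,\mathbb C\hat z,\mathfrak p^-)$ is
\[
X\longmapsto-\tfrac1{2n}B(Y,X)\,Y'.
\]
This is not symmetric in $Y$ and $Y'$, so \eqref{F} fails. By
Proposition \ref{necessary}, $\Gamma^{\rm fil}$ is not an intertwining
operator for any $\lambda$ at which it is defined.
\end{ex}

Nor can the hypothesis of Theorem \ref{main} be restricted to filiform
sequences, even if one allows a different formula for $\Gamma$.

\begin{ex}
In Example \ref{adjoint}, let $\gC$ be the symplectic algebra of
$4\times4$ matrices, so that $B(A,A')=6\tr AA'$. Here $n=3$, and
$\mathfrak p^\pm$ are the two off-diagonal blocks, each identified with
the symmetric $2\times2$ matrices. Under
$\kC_{\rm ss}=\mathfrak{sl}(2,\mathbb C)$ both are equivalent to the
adjoint representation. This has $a_\alpha=\frac16$, since $B$
restricts to three times the Killing form of
$\mathfrak{sl}(2,\mathbb C)$. Take $\lambda=-\frac12$. By
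\eqref{kappa},
\[
48\,C=3,\ -9,\ -1,\ 3\qquad\text{on}\qquad
\mathfrak p^+,\ \mathbb C\hat z,\ \kC_{\rm ss},\ \mathfrak p^-.
\]
The symmetric sum \eqref{sum} has two terms. One is not symmetric, so
neither is. Thus only the two-term sequences are filiform, and
$\lambda$ is regular for all of them.

Suppose that some intertwining differential operator sends each
$f\in\Hol(\mathcal D,V_0)$ to a function $F=f+F_1+F_2$, with $F_k$
taking values in $V_k$. By Lemma \ref{casimir}, applied to $E^0$ and
$E^\varrho$, we have $(C-N)F=\frac1{16}F$, that is,
\[
(C-\tfrac1{16})F_1=Nf,\qquad NF_1=0.
\]
Let $Y\in\mathfrak p^-$ be the identity matrix, let
$X\in\mathfrak p^+$ be non-zero with trace zero, and put
$f(z)=e^{B(Y,z)}X$. Then $Nf=e^{B(Y,z)}[Y,X]$ has values in
$\kC_{\rm ss}$, so $F_1=-12Nf$ and $NF_1=-12e^{B(Y,z)}[Y,[Y,X]]$. But
$[Y,[Y,X]]$ is the matrix $-2YXY\ne0$. Hence no such operator exists.
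\end{ex}

\end{document}
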